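\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Dyson series approach to the 3-$d$ quadratic SNLW]
{Dyson series approach to the quadratic stochastic wave equation
in three dimensions}
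\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Kirchhoff's formula in place of paracontrolled calculus, we give a short
proof of the theorem of Gubinelli, Koch, and Oh on the renormalized quadratic
wave equation on $\T^3$ driven by space-time white noise. The proof has two
steps. (i)~We regard the stochastic convolution as a potential and invert the
resulting wave operator by its Dyson series. One application of H\"older's
inequality in physical space controls all the stochastic terms. (ii)~We solve a
single equation by contraction in a Lebesgue space. The argument also lowers the
regularity required of the initial data from $s>\frac14$ to $s>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The quadratic stochastic wave equation}

This paper concerns the limit $N\to\infty$ in the renormalized stochastic
nonlinear wave equation (SNLW) on $\T^3=(\R/2\pi\Z)^3$:
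\begin{equation}\label{SNLW}
\begin{cases}
\dt^2u_N+(1-\Delta)u_N=-u_N^2+\sigma_N+\pi_N\xi\\
(u_N,\dt u_N)|_{t=0}=(u_0,u_1)\in\HH^s=H^s(\T^3)\times H^{s-1}(\T^3).
\end{cases}
\end{equation}
Here $\xi$ is a space-time white noise, $\pi_N$ is the sharp projection onto the
spatial frequencies $\{|n|\le N\}$, and, with $\jb n=(1+|n|^2)^{1/2}$,
\[
\sigma_N(t)=\sum_{|n|\le N}
\Big(\frac{t}{2\jb n^2}-\frac{\sin(2t\jb n)}{4\jb n^3}\Big).
\]
Note that $\sigma_N(t)\to\infty$ for each $t>0$. We prove the following theorem.

\begin{theorem}\label{THM:main}
Let $s>0$ and $(u_0,u_1)\in\HH^s$. There is an almost surely positive stopping
time $T$ such that, almost surely, the solutions $u_N$, $N\in\N$, of
\eqref{SNLW} all exist on $[0,T]$ and converge to a stochastic process $u$ in
$C([0,T];H^{-\frac12-\eps}(\T^3))$ for every $\eps>0$.
\end{theorem}

Solutions are understood in the Duhamel sense, and $u_N$ is unique in the
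Strichartz space $X_T$ defined in \eqref{spaces}.

For $\frac14<s<\frac12$, this is the main theorem of Gubinelli, Koch, and Oh
\cite[Theorem~1.1]{GKO}. Their proof adapts the paracontrolled calculus of
\cite{GIP}. It expands $u_N$ to second order, splits the remainder into two
unknowns by means of paraproducts, and solves a system whose data include four
random distributions and a random operator. The construction of these objects
rests on multilinear smoothing, on a case analysis of time resonances, and on
cancellations in conditionally convergent sums. Oh, Okamoto, and Tolomeo
\cite{OOT1,OOT2} developed a version with three unknowns for damped equations,
and the paracontrolled method is still the tool used for the same lack of
regularity in the recent work \cite{LLLOT}. Proofs without paracontrolled
calculus are known for the cubic SNLW with a smoother noise \cite{OWZ} and for
the parabolic $\Phi^4_3$-model \cite{JP}. We are not aware of one for
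\eqref{SNLW}.

The proof below has one unknown. It uses no Littlewood--Paley decomposition, no
multilinear smoothing, and no analysis of resonances. Beyond textbook analysis,
it relies only on the classical Strichartz estimate, Wick's formula, and
Gaussian hypercontractivity, which are recalled in Section~\ref{SEC:2}. No result
of \cite{GKO} is used.

\subsection{The stochastic convolution as a potential}

Since the spaces $\HH^s$ are nested, we may replace $s$ by $\min(s,\frac14)$.
From now on $0<s\le\frac14$, all times lie in $[0,1]$, and
\begin{equation}\label{spaces}
q=\frac2s,\qquad r=\frac2{1-s},\qquad
X_T=L^q_TL^r_x,\qquad Y_T=L^2_TL^{r/2}_x,
\end{equation}
where $L^q_TL^r_x=L^q([0,T];L^r(\T^3))$. Thus $\frac1q+\frac1r=\frac12$, $q\ge8$,
and $2<r<3$.

We give $\T^3$ its normalized Lebesgue measure and set $e_n(x)=e^{in\cdot x}$.
Then $\xi=\sum_n\dot\beta_ne_n$, where the $\beta_n$ are complex Brownian motions
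with $\E|\beta_n(t)|^2=t$, independent apart from the relation
$\beta_{-n}=\overline{\beta_n}$. Let $(\mathcal F_t)$ be the usual augmentation
of their filtration. The stochastic convolution is
\begin{equation}\label{Psi}
\Psi(t)=\sum_{n\in\Z^3}e_n\int_0^t\frac{\sin((t-t')\jb n)}{\jb n}\,d\beta_n(t'),
\qquad \Psi_N=\pi_N\Psi,
\end{equation}
and $\sigma_N(t)=\E[\Psi_N(t,x)^2]$. As in \cite{McK,Bou,DPD}, we write
$u_N=\Psi_N+v_N$. With
\[
V_N=1+2\Psi_N,\qquad W_N=\Psi_N^2-\sigma_N,
\]
the equation becomes $(\dt^2-\Delta+V_N)v_N=-W_N-v_N^2$, that is,
\begin{equation}\label{duhamel}
v_N=h-\I(V_Nv_N+W_N)-\I(v_N^2),
\end{equation}
where
\[
h(t)=\cos(t|\nabla|)u_0+\frac{\sin(t|\nabla|)}{|\nabla|}u_1,\qquad
\I f(t)=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}f(t')\,dt'.
\]
We have put the mass into the potential $V_N$ so that the kernel of $\I$ is a
positive measure.

The difficulty is the product $V_Nv_N$. In the limit, its factors have
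regularities below $-\frac12$ and below $\frac12$, respectively. We will not
define this product in the limit. Instead, we invert $\dt^2-\Delta+V_N$ for each
$N$ and show that the inverses converge.

\subsection{The Dyson series approach}

Let $K_Nf=-\I(V_Nf)$. For fixed $N$ the potential is bounded and
$|K_N^kf|\le\|V_N\|_{L^\infty}^k\I^k|f|$, while $\I^k$ is the space-time
convolution with a positive measure of mass $1/(2k)!$. Hence $1-K_N$ is
invertible on $X_T$, with inverse given by the Dyson series $\sum_{k\ge0}K_N^k$.
For $v_N\in X_T$, the terms $h$ and $\I(v_N^2)$ lie in $X_T$ by the Strichartz
estimate. Therefore \eqref{duhamel} is equivalent to
\begin{equation}\label{fixed}
v_N=h+y_N-(\I+\RR_N)(v_N^2),
\end{equation}
where
\begin{equation}\label{series}
y_N=\sum_{k\ge1}\big(K_N^kh-K_N^{k-1}\I W_N\big),\qquad
\RR_N=\sum_{k\ge1}K_N^k\I .
\end{equation}
The function $y_N$ and the operator $\RR_N$ need to be controlled only in
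Lebesgue spaces.

\begin{proposition}\label{PROP:sto}
Let $\delta=s/32$. Almost surely, for every $2\le p<\infty$ there is a finite
$C=C(\omega,p)$ such that, for all $M\ge N\ge1$,
\begin{align}
\|y_N\|_{L^p_1L^r_x}+\|\RR_N\|_{Y_1\to L^p_1L^r_x}&\le C,\label{sto1}\\
\|y_M-y_N\|_{L^p_1L^r_x}+\|\RR_M-\RR_N\|_{Y_1\to L^p_1L^r_x}
&\le CN^{-\delta}.\label{sto2}
\end{align}
\end{proposition}

Here is the idea of the proof. By Kirchhoff's formula, the $k$th terms in
\eqref{series} are integrals over broken light rays with $k$ steps, and their
second moments are integrals over pairs of such rays. The covariance of $\Psi_N$
is $O(|x-x'|^{-1})$, uniformly in $N$ and in time. One step of a ray averages over
a sphere, and so it integrates $|x|^{-\alpha}$ for $\alpha<2$. Two steps average
over a solid region, and so they integrate $|x|^{-r}$ for $r<3$. In each Wick
pairing, every factor but one can be assigned a step of its own and placed in
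$L^\alpha$. The remaining factor comes from the initial data, from the Wick
square, or from the $L^2$-norm of the kernel of $\RR_N$, and it lies in $L^r$.
H\"older's inequality then applies with room to spare. Finally, the ordering of
the times gains $(k!)^{-2}$, which beats the number $C^kk!$ of pairings.

The rest of the argument is deterministic. Define
\begin{equation}\label{T}
\begin{split}
A(t)&=1+\sup_N\big(\|h+y_N\|_{X_t}+\|\I+\RR_N\|_{Y_t\to X_t}\big),\\
T&=\sup\big\{t\in[0,1]:t^{\frac14}A(t)^2\le\tfrac18\big\}.
\end{split}
\end{equation}
Our operators are causal: the output on $[0,t]$ depends only on the input on
$[0,t]$. The operator norm in \eqref{T} can therefore be computed over the unit
ball of $Y_1$. Thus $A$ is a supremum of continuous non-decreasing functions, and
hence it is non-decreasing and left-continuous.

\begin{proposition}\label{PROP:det}
Fix $\omega$ for which the conclusion of Proposition~\ref{PROP:sto} holds and
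$\Psi\in C([0,1];H^{-1})$. Then $T>0$, the equation \eqref{fixed} has a unique
solution $v_N\in X_T$ for each $N$, and $v_N$ converges in
$X_T\cap C([0,T];L^2)$.
\end{proposition}

These two propositions imply the theorem.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Expand the sine in \eqref{Psi} by the addition formula. Doob's inequality then
gives $\E\sup_{t\le1}|\widehat\Psi(t,n)|^2\les\jb n^{-2}$. Hence, almost surely,
\[
\sum_n\jb n^{-1-2\eps}\sup_{t\le1}|\widehat\Psi(t,n)|^2<\infty
\]
for every $\eps>0$, and so $\Psi_N\to\Psi$ in $C([0,1];H^{-\frac12-\eps})$. By
Propositions~\ref{PROP:sto} and~\ref{PROP:det}, almost surely $T>0$ and
$u_N=\Psi_N+v_N$ converges in $C([0,T];H^{-\frac12-\eps})$. Since $A(t)$ depends
only on $\Psi|_{[0,t]}$, we have
$\{T\ge t\}=\{t^{1/4}A(t)^2\le\frac18\}\in\mathcal F_t$. The filtration is
right-continuous, so $T$ is a stopping time.
\end{proof}

\begin{remark}[On the origin of the ideas]
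Dalang, Mueller, and Tribe \cite{DMT} represented waves in a potential, and their
moments for a Gaussian potential, by broken light rays. For the linear hyperbolic
Anderson model, the Dyson (or Stratonovich) series was summed by Balan \cite{Bal}
in dimensions one and two, and by Chen and Hu \cite{CH} in dimensions up to
three. See \cite{XC,LC} for time-dependent noises. The work \cite{CH} is the
closest to ours in method. It treats time-independent potentials and constant
data, and it allows covariances $|x|^{-\alpha}$ with $\alpha<2$.
Lemma~\ref{LEM:ray}\,(i) below is an elementary estimate of the same type.

Absorbing a rough random term into the linear operator is also a known strategy;
see \cite{Bri,DNY,GUZ}. Physical space estimates were used in place of counting
arguments for the hyperbolic sine-Gordon model in \cite{Zine}. What we add is
that the bound on the Dyson series, with one extra factor in $L^r$, controls rough
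data, the correlated source $W_N$, and the norm of the inverse operator, and that
this is enough to solve \eqref{SNLW}.
\end{remark}

\begin{remark}
The limit is $u=\Psi+v$, where $v\in C([0,T];L^2)$ solves
$v=h+y-(\I+\RR)(v^2)$ with $y=\lim y_N$ and $\RR=\lim\RR_N$. For the data
considered in \cite{GKO}, we have $X_T=L^8_TL^{8/3}_x$, and the solutions of
\eqref{SNLW} constructed there lie in this space. The two limits therefore agree
on their common interval of existence. The further results of \cite{GKO}, such as
the paracontrolled structure of $u$ and weak universality, are not discussed
here.
\end{remark}

\section{Notations and basic estimates}\label{SEC:2}

We write $z=(t,x)$. For $x\in\T^3$, we denote by $|x|$ the distance from $x$ to
$0$. Functions and measures supported in $\{|x|<\pi\}\subset\R^3$ are also viewed
on $\T^3$. Constants may depend on $s$ and $\|(u_0,u_1)\|_{\HH^s}$, but never on
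$k$, $M$, $N$, or the space-time variables.

\subsection{On the wave kernel}

For $\tau>0$, let $G_\tau$ be $(4\pi\tau)^{-1}$ times the surface measure of the
sphere $\{|x|=\tau\}\subset\R^3$. It is a symmetric positive measure of mass
$\tau$. Set $G_\tau=0$ for $\tau\le0$. Kirchhoff's formula reads
\begin{equation}\label{kirch}
\frac{\sin(\tau|\nabla|)}{|\nabla|}f(x)=G_\tau*f(x)
=\int f(x+\eta)\,G_\tau(d\eta),\qquad\tau>0.
\end{equation}

\begin{lemma}\label{LEM:G}
Let $0<\alpha<2$. Uniformly in $a,b\in(0,1]$ and $y\in\T^3$, the following hold.
\begin{itemize}
\item[(i)] $\int|x+y|^{-\alpha}G_a(dx)\les_\alpha a^{1-\alpha}$.
\item[(ii)] $G_a*G_b$ has a density bounded by $|x|^{-1}\ind_{|x|\le2}$. In
particular, it is bounded in $L^2$.
\item[(iii)] $\int_0^1\int_0^1\int|x+y|^{-r}\,(G_a*G_b)(dx)\,da\,db\les1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Represent $y$ in $[-\pi,\pi]^3$ and let $\vartheta$ be the angle between $x$
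and a line through $0$ and $y$. On the sphere we have $|x+y|\ge a\sin\vartheta$,
the other representatives of $y$ being at distance greater than $1$ from it. Now
use $\int_0^\pi(\sin\vartheta)^{1-\alpha}d\vartheta<\infty$.

(ii) If $e,e'$ are independent and uniform on the unit sphere, then $e\cdot e'$
is uniform on $[-1,1]$. Hence $|ae+be'|$ has density $\rho/(2ab)$ on
$[|a-b|,a+b]$. The radial measure $G_a*G_b$ has mass $ab$, so its density on
$\R^3$ is $(8\pi|x|)^{-1}\ind_{|a-b|\le|x|\le a+b}$.

(iii) The measure $\int_0^1G_a\,da$ has density
$(4\pi|x|)^{-1}\ind_{|x|\le1}\in L^2$. Its convolution with itself is therefore
bounded, and $|x|^{-r}\in L^1(\T^3)$ since $r<3$.
\end{proof}

\subsection{The Strichartz estimate}

The following estimate is classical on $\R^3$ \cite{GV,LS,KT}. It carries over to
$\T^3$ by finite speed of propagation.

\begin{lemma}\label{LEM:Str}
For $0<T\le1$, we have
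\[
\|h\|_{X_T\cap C_TH^s_x}\les\|(u_0,u_1)\|_{\HH^s},\qquad
\|\I f\|_{X_T\cap C_TH^s_x}\les\|f\|_{L^{2/(1+s)}_TL^{2/(2-s)}_x}\le\|f\|_{Y_T}.
\]
\end{lemma}

\subsection{Gaussian tools}

We use two standard facts; see \cite[Chapters~1 and~5]{Jan}. \emph{Wick's
formula} states that, for centered jointly Gaussian variables,
$\E[g_1\cdots g_m]$ is the sum of $\prod\E[g_ig_j]$ over all partitions of
$\{1,\dots,m\}$ into pairs $\{i,j\}$. Nelson's \emph{hypercontractivity} states
that
\begin{equation}\label{hyp}
\|Z\|_{L^p(\Omega)}\le p^{m/2}\|Z\|_{L^2(\Omega)},\qquad 2\le p<\infty,
\end{equation}
if $Z$ lies in the $L^2(\Omega)$-closure of the polynomials of degree at most $m$
in a jointly Gaussian family. By Minkowski's inequality, \eqref{hyp} extends to
$\ell^2$-valued $Z$ with components of this kind.

\section{On the covariance}\label{SEC:cov}

By It\^o's isometry, $\E[\Psi_M(z)\Psi_N(z')]=\Gamma_{M\wedge N}(t,t',x-x')$,
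where
\[
\Gamma_N(t,t',x)=\sum_{|n|\le N}c(|n|)e_n(x),\qquad
c(\rho)=\int_0^{t\wedge t'}
\frac{\sin((t-\lambda)\jb\rho)\sin((t'-\lambda)\jb\rho)}{\jb\rho^2}\,d\lambda.
\]
The next lemma is all that we need to know about $\Gamma_N$. Its last bound
expresses convergence on the light cone.

\begin{lemma}\label{LEM:cov}
Let $M\ge N\ge1$, $t,t'\in[0,1]$, and $\tau=|t-t'|$. Then
\begin{align}
|\Gamma_N(t,t',x)|&\les|x|^{-1},\label{cov1}\\
\|(\Gamma_M-\Gamma_N)(t,t',\cdot)\|_{L^2}&\les N^{-\frac12},\label{cov2}\\
\int|(\Gamma_M-\Gamma_N)(t,t',x)|\,G_\tau(dx)&\les(N\tau)^{-\frac12}.\label{cov3}
\end{align}
\end{lemma}

\begin{proof}
Since $|c(\rho)|\le\jb\rho^{-2}$, Plancherel's identity gives \eqref{cov2}. For
the other two bounds, we compare $\Gamma_N$ with its Euclidean analogue
\[
f_N(x)=\int_{|\zeta|\le N}c(|\zeta|)e^{i\zeta\cdot x}d\zeta
=\frac{4\pi}{|x|}\int_0^N\rho\,c(\rho)\sin(\rho|x|)\,d\rho.
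\]

\smallskip\noindent
$\bullet$ \textbf{Step 1: the integral.}
Computing $c$ and using $\jb\rho=\rho+O(\rho^{-1})$, we find
$c(\rho)=\frac12(t\wedge t')\rho^{-2}\cos(\tau\rho)+O(\rho^{-3})$ for $\rho\ge1$.
Thus
\[
\rho\,c(\rho)\sin(\rho|x|)=\frac{t\wedge t'}4\cdot
\frac{\sin(\rho(|x|+\tau))+\sin(\rho(|x|-\tau))}\rho+O(\rho^{-2}).
\]
Recall that $|\int_a^b\frac{\sin\rho}\rho d\rho|\les\min(1,a^{-1})$ for
$0\le a\le b$. This gives $|f_N(x)|\les|x|^{-1}$. On the sphere $|x|=\tau$ the
second sine vanishes, and so
\[
|f_M(x)-f_N(x)|\les\tau^{-1}\big(\min(1,(N\tau)^{-1})+N^{-1}\big)
\les\tau^{-1}(N\tau)^{-\frac12}.
\]
Hence \eqref{cov1} and \eqref{cov3} hold for the functions $f_N$.

\smallskip\noindent
$\bullet$ \textbf{Step 2: the error.}
Fix $\chi\in C_c^\infty(\{|x|<3\})$ equal to $1$ on $\{|x|\le2\}$, and set
$E_N=\Gamma_N-\chi f_N$ on $\T^3$. It suffices to show that
\begin{equation}\label{err}
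\|E_N\|_{L^\infty}\les1,\qquad\int|E_N|\,dG_\tau\les N^{-\frac12}.
\end{equation}
By finite speed of propagation, $\sin(a\jb\zeta)/\jb\zeta$ is the Fourier
transform of a distribution supported in $\{|x|\le a\}$. Hence
$f_\infty\in L^2(\R^3)$ is supported in $\{|x|\le2\}$, and
$\chi f_\infty=f_\infty$. With
$\widehat\chi(\zeta)=(2\pi)^{-3}\int_{\R^3}\chi e^{-i\zeta\cdot x}dx$, this gives
$c(|n|)=\int\widehat\chi(n-\zeta)c(|\zeta|)d\zeta$. Therefore
\[
\widehat E_N(n)=\int_{\R^3}\big(\ind_{|n|\le N}-\ind_{|\zeta|\le N}\big)
\widehat\chi(n-\zeta)\,c(|\zeta|)\,d\zeta.
\]
The integrand vanishes unless $N$ lies between $|n|$ and $|\zeta|$. In that case
$||n|-N|\le|n-\zeta|$ and $\jb\zeta^{-2}\les N^{-2}\jb{n-\zeta}^2$. The rapid
decay of $\widehat\chi$ now yields
\[
|\widehat E_N(n)|\les N^{-2}\jb{|n|-N}^{-10}.
\]
A shell $\{m\le|n|<m+1\}$ contains $O(\jb m^2)$ lattice points, so
\[
\|E_N\|_{L^\infty}+N\|E_N\|_{L^2}+\|E_N\|_{H^1}\les1.
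\]
Finally, by the Cauchy--Schwarz inequality and integration along outward radii,
\[
\Big(\int|E_N|\,dG_\tau\Big)^2\le\int_{|x|=\tau}|E_N|^2dS
\le\int_{|x|<3}\big|\nabla(\chi|E_N|^2)\big|dx
\les\|E_N\|_{L^2}\|E_N\|_{H^1}\les N^{-1}.
\]
This proves \eqref{err}.
\end{proof}

\section{On the stochastic terms}\label{SEC:sto}

In this section we prove Proposition~\ref{PROP:sto}.

\subsection{Broken light rays}

Fix $M\ge N\ge1$, $k\ge1$, and $z_0=z=(t,x)$. Define a positive measure on
$k$-tuples $(z_1,\dots,z_k)$, $z_j=(t_j,x_j)$, by
\[
d\mu=\ind_{t_0>t_1>\dots>t_k>0}
\prod_{j=1}^kG_{t_{j-1}-t_j}\big(d(x_j-x_{j-1})\big)\,dt_j .
\]
By \eqref{kirch}, we have $\I^kf(z)=\int f(z_k)\,d\mu$ and
\begin{align}
K_N^kf(z)&=(-1)^k\int F_N\,f(z_k)\,d\mu
&&\text{with }F_N=\prod_{j=1}^kV_N(z_j),\label{F1}\\
K_N^{k-1}\I W_N(z)&=(-1)^{k-1}\int F_N\,d\mu
&&\text{with }F_N=W_N(z_k)\prod_{j=1}^{k-1}V_N(z_j).\label{F2}
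\end{align}

To compute second moments, we take a second ray $(z_{-1},\dots,z_{-k})$ from the
same point $z_0$ and use the rescaled product measure
\[
\nu=k^{4k}\,\mu\otimes\mu.
\]
We read the two rays as \emph{one} chain $z_{-k},\dots,z_0,\dots,z_k$, with steps
$\tau_j=|t_j-t_{j-1}|$ and $\eta_j=x_j-x_{j-1}$ for $-k<j\le k$. Since $G_\tau$
is symmetric,
\[
d\nu=k^{4k}\prod_{-k<j\le k}G_{\tau_j}(d\eta_j)\,d\tau_j
\qquad\text{on}\quad
\Big\{\sum_{j\le0}\tau_j<t,\ \sum_{j>0}\tau_j<t\Big\}.
\]
For a list $\PP$ of pairs $(i,j)$ with $-k\le i<j\le k$, let
\[
\Pi_\PP=\prod_{(i,j)\in\PP}|x_j-x_i|^{-1}.
\]
We call $\PP$ \emph{admissible} if its pairs have distinct upper indices $j$. We
also set
\[
D=\sum_{-k\le i<j\le k}\big|(\Gamma_M-\Gamma_N)(t_j,t_i,x_j-x_i)\big|.
\]

\begin{lemma}\label{LEM:ray}
Define $\alpha\in(1,2)$ by $\frac1\alpha=\frac12+\frac s4$.
\begin{itemize}
\item[(i)] If $\PP$ is admissible, then
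$\|\Pi_\PP\|_{L^\alpha(\nu)}\le C^kk^{2k}$.
\item[(ii)] If $j-i\ge2$, then $\big\||x_j-x_i|^{-1}\big\|_{L^r(\nu)}\le C^k$.
\item[(iii)] $\|1\|_{L^1(\nu)}\le C^k$ and $\|D\|_{L^1(\nu)}\le C^kN^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $\gamma>0$ and $2k-2\le m\le2k$, we have
\begin{equation}\label{simplex}
\int_{\substack{\tau_1,\dots,\tau_m>0\\\tau_1+\dots+\tau_m\le2}}
\prod_{l=1}^m\tau_l^{\gamma-1}d\tau_l
\le e^{2k}\Big(\int_0^\infty e^{-k\tau}\tau^{\gamma-1}d\tau\Big)^m
\le C^kk^{-2\gamma k}.
\end{equation}
The case $\gamma=2$, $m=2k$ bounds the mass of $\nu$.

(i) Fix the times and integrate $\Pi_\PP^\alpha$ in
$\eta_k,\eta_{k-1},\dots,\eta_{-k+1}$, in this order. Since
$x_j-x_i=\eta_{i+1}+\dots+\eta_j$, the only remaining factor that can depend on
$\eta_j$ at its turn is the one with upper index $j$. If there is such a factor,
Lemma~\ref{LEM:G}\,(i) bounds its integral by $C\tau_j^{1-\alpha}$. If there is
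none, the integration gives $\tau_j\le\tau_j^{1-\alpha}$. By \eqref{simplex} with
$\gamma=2-\alpha$,
\[
\int\Pi_\PP^\alpha\,d\nu\le C^kk^{4k}k^{-2(2-\alpha)k}=C^kk^{2\alpha k}.
\]

(ii) Integrate first over the steps $j$ and $j-1$, including their lengths. By
Lemma~\ref{LEM:G}\,(iii), the result is $O(1)$. The other $2k-2$ steps contribute
at most $C^kk^{-4k}$, by \eqref{simplex} with $\gamma=2$.

(iii) Consider one of the $O(k^2)$ terms of $D$ and fix the times. If $j-i=1$,
its integral in $\eta_j$ is $O((N\tau_j)^{-1/2})$ by \eqref{cov3}. If $j-i\ge2$,
its integral in $(\eta_{j-1},\eta_j)$ is $O(N^{-1/2})$ by \eqref{cov2},
Lemma~\ref{LEM:G}\,(ii), and the Cauchy--Schwarz inequality. Integrating the
lengths of these one or two steps over $[0,1]$ gives $O(N^{-1/2})$. The other
steps contribute at most $C^kk^{-4k}$, as in (ii).
\end{proof}

\subsection{The second moment estimate}

Let $F_N$ be as in \eqref{F1} or \eqref{F2}, let $F_N'$ be the same expression
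evaluated on the second ray, and set
\[
Q=\E\big[(F_M-F_N)(F_M'-F_N')\big].
\]
For deterministic $f$ with $f(z_k)\in L^1(\mu)$, Fubini's theorem gives
\begin{equation}\label{second}
\E\Big|\int(F_M-F_N)f(z_k)\,d\mu\Big|^2
=k^{-4k}\int Q\,f(z_k)\overline{f(z_{-k})}\,d\nu.
\end{equation}
Let $r'$ be the exponent dual to $r$, and recall that $\delta=s/32$.

\begin{lemma}\label{LEM:Q}
In the case \eqref{F1}, we have $\|Q\|_{L^{r'}(\nu)}\le C^kk^{3k}N^{-4\delta}$.
In the case \eqref{F2}, we have $\|Q\|_{L^1(\nu)}\le C^kk^{3k}N^{-4\delta}$.
The same bounds without the factor $N^{-4\delta}$ hold for $\E[F_NF_N']$ in place
of $Q$.
\end{lemma}

\begin{proof}
Let $L,L'\in\{M,N\}$. Expand the factors $1+2\Psi$ in $F_LF'_{L'}$ and apply
Wick's formula. In the case \eqref{F2}, the subtraction of the variance removes
exactly those pairings that join the two copies of $\Psi$ at $z_k$, or the two
copies at $z_{-k}$. We obtain
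\begin{equation}\label{wick}
\E[F_LF'_{L'}]=\sum_\PP c_\PP\prod_{(i,j)\in\PP}\Gamma_{L_{ij}}(t_j,t_i,x_j-x_i),
\end{equation}
where $L_{ij}\in\{L,L'\}$, and where the lists $\PP$ and the coefficients
$c_\PP\ge0$ do not depend on $L,L'$. There are at most $2k+2$ Gaussian factors,
so
\[
\sum_\PP c_\PP\le3^{2k}(2k+1)!!\le C^kk^k.
\]
Each index occurs at most once in $\PP$, except that $k$ and $-k$ occur twice in
the case \eqref{F2}.

Let $\theta=s/4$. By \eqref{cov1} and the boundedness of $\T^3$,
\[
|(\Gamma_M-\Gamma_N)(t_j,t_i,x_j-x_i)|\les D^\theta|x_j-x_i|^{-(1-\theta)}
\les D^\theta|x_j-x_i|^{-1}.
\]
Now $Q$ is a signed sum of three differences $\E[F_LF'_{L'}]-\E[F_NF_N']$.
Replacing $\Gamma_M$ by $\Gamma_N$ in \eqref{wick} one factor at a time, and
using \eqref{cov1} on the other factors, we get
\begin{equation}\label{Qpt}
|Q|\le C^k\sum_\PP c_\PP\,D^\theta\,\Pi_\PP.
\end{equation}
Since $\frac1{r'}=\frac1\alpha+\theta$, H\"older's inequality and
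Lemma~\ref{LEM:ray} give, for admissible $\PP$,
\begin{equation}\label{holder}
\|D^\theta\Pi_\PP\|_{L^{r'}(\nu)}
\le\|D\|_{L^1(\nu)}^\theta\|\Pi_\PP\|_{L^\alpha(\nu)}
\le C^kk^{2k}N^{-4\delta}.
\end{equation}

In the case \eqref{F1}, every $\PP$ is admissible, and the claim follows.

In the case \eqref{F2}, the only repeated upper index is $k$, because $-k$ is
never an upper index. The index $k-1$ occurs at most once, so one of the two
pairs $(i,k)$ has $k-i\ge2$. Removing this pair leaves an admissible list, to
which \eqref{holder} applies. The removed factor has $L^r(\nu)$-norm at most
$C^k$ by Lemma~\ref{LEM:ray}\,(ii). Hence
$\|D^\theta\Pi_\PP\|_{L^1(\nu)}\le C^kk^{2k}N^{-4\delta}$, and the claim follows
again.

Finally, $\E[F_NF_N']$ satisfies \eqref{Qpt} with $1$ in place of $D$, and the
same argument applies.
\end{proof}

\subsection{Summing the series}

\begin{proof}[Proof of Proposition~\ref{PROP:sto}]
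It suffices to treat integers $p>2/\delta$; in particular, $p\ge q\ge r$. Let
$d(M,N)$ denote the left-hand side of \eqref{sto2}. We claim that
\begin{equation}\label{goal}
\|d(M,N)\|_{L^p(\Omega)}\les_pN^{-2\delta}.
\end{equation}
Granting this, we have
\[
\E\sum_{N\ge1}\sum_{M=N}^{2N}\big(N^\delta d(M,N)\big)^p
\les_p\sum_{N\ge1}N^{1-\delta p}<\infty.
\]
Thus \eqref{sto2} holds almost surely for $N\le M\le2N$, and then for all
$M\ge N$ by summing a geometric series. By the last statement of
Lemma~\ref{LEM:Q}, the proof of \eqref{goal} also shows that the left-hand side
of \eqref{sto1} is almost surely finite for $N=1$. Together with \eqref{sto2},
this gives \eqref{sto1}.

We prove \eqref{goal} by estimating the three series in \eqref{series}. In each
case we use that
\begin{equation}\label{sum}
\sum_{k\ge1}p^{(k+1)/2}C^kk^{-k/2}<\infty.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{The Wick square.}
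By \eqref{F2}, \eqref{second} with $f=1$, and Lemma~\ref{LEM:Q},
\[
\E\big|(K_M^{k-1}\I W_M-K_N^{k-1}\I W_N)(z)\big|^2\le C^kk^{-k}N^{-4\delta}.
\]
By \eqref{hyp} with $m=k+1$ and \eqref{sum}, the sum of these differences over
$k$ is $O_p(N^{-2\delta})$ in $L^p(\Omega)$, uniformly in $z$. It obeys the same
bound in $L^p(\Omega;L^p_1L^r_x)$.

\smallskip\noindent
$\bullet$ \textbf{The initial data.}
Let $H_k=(k^{2k}\I^k|h|^r)^{1/r}$, so that
$\|h(z_k)h(z_{-k})\|_{L^r(\nu)}=H_k(z)^2$. Since $h\in X_1\subset L^r_1L^r_x$,
\[
\|H_k(t)\|_{L^r}^r
=k^{2k}\int_0^t\frac{(t-t')^{2k-1}}{(2k-1)!}\|h(t')\|_{L^r}^r\,dt'\le C^k.
\]
By \eqref{F1}, \eqref{second}, and Lemma~\ref{LEM:Q},
\[
\E\big|(K_M^kh-K_N^kh)(z)\big|^2\le C^kk^{-k}N^{-4\delta}H_k(z)^2.
\]
Apply \eqref{hyp}, take the $L^p_1L^r_x$-norm, and use Minkowski's inequality and
\eqref{sum}. The sum over $k$ is then $O_p(N^{-2\delta})$ in
$L^p(\Omega;L^p_1L^r_x)$. This completes the estimate of $y_M-y_N$.

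\smallskip\noindent
$\bullet$ \textbf{The operator.}
By \eqref{F1}, we have $\RR_Nf(t)=\int_0^tR_N(t,t')f(t')\,dt'$, where
$R_N=\sum_{k\ge1}R_{N,k}$ and
\begin{equation}\label{Rk}
R_{N,k}(t,t')\phi(x)=(-1)^k\int F_N\cdot(G_{t_k-t'}*\phi)(x_k)\,d\mu.
\end{equation}
For fixed $N$, this series converges in operator norm on every Lebesgue space on
$\T^3$, since its $k$th term has norm at most $\|V_N\|^k_{L^\infty}/(2k)!$.

Fix $t'<t$ and $0<\eps\le1$. Apply \eqref{second} to \eqref{Rk} with $\phi=e_n$
and sum over $n$:
\[
\E\sum_ne^{-\eps|n|^2}\big|(R_{M,k}-R_{N,k})(t,t')e_n(x)\big|^2
=k^{-4k}\int QB_\eps\,d\nu,
\]
where
\[
B_\eps=(2\pi)^3\big[e^{\eps\Delta}(G_{t_k-t'}*G_{t_{-k}-t'})\big](x_k-x_{-k}).
\]
The heat kernel has mass one and is $O(|y|^{-3})$ uniformly in $\eps$. Splitting
the convolution at $|x-y|=|x|/2$ shows that
$e^{\eps\Delta}|\cdot|^{-1}\les|\cdot|^{-1}$. Hence
$|B_\eps|\les|x_k-x_{-k}|^{-1}$ by Lemma~\ref{LEM:G}\,(ii), and
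$\|B_\eps\|_{L^r(\nu)}\le C^k$ by Lemma~\ref{LEM:ray}\,(ii). By
Lemma~\ref{LEM:Q}, the expectation above is at most $C^kk^{-k}N^{-4\delta}$.

Write $S=(R_M-R_N)(t,t')$ and $Z(x)=\|Se_n(x)\|_{\ell^2_n}$. Letting $\eps\to0$
and using \eqref{hyp} and \eqref{sum}, we obtain
$\sup_x\|Z(x)\|_{L^p(\Omega)}\les_pN^{-2\delta}$. The Cauchy--Schwarz inequality
gives $|S\phi(x)|\le Z(x)\|\phi\|_{L^2}$. As $p\ge q$, it follows that
\begin{equation}\label{S1}
\big\|\|S\|_{L^2\to L^q}\big\|_{L^p(\Omega)}\les_pN^{-2\delta}.
\end{equation}

Next we reverse time. With $G_\tau$ standing for the self-adjoint operator
\eqref{kirch}, formula \eqref{Rk} reads
\[
R_{N,k}(t,t')=(-1)^k\int_{t>t_1>\dots>t_k>t'}
G_{t-t_1}V_N(t_1)G_{t_1-t_2}\cdots V_N(t_k)G_{t_k-t'}\,dt_1\cdots dt_k.
\]
Its adjoint is therefore the operator $R_{N,k}(1-t',1-t)$ built from the field
$\Psi_N(1-\cdot)$. The proof of \eqref{S1} used only Gaussianity and the
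covariance bounds of Lemma~\ref{LEM:cov}, which are invariant under this
reflection. Thus \eqref{S1} also holds for $S^*$, and by duality it holds with
$\|S\|_{L^{q'}\to L^2}$ in place of $\|S\|_{L^2\to L^q}$.

Since $\frac12-\frac1q=\frac1{q'}-\frac12=\frac1r$ and $2<r<q$, the point
$(\frac2r,\frac1r)$ lies on the segment from $(\frac12,\frac1q)$ to
$(\frac1{q'},\frac12)$. The Riesz--Thorin theorem gives
\[
\big\|\|(R_M-R_N)(t,t')\|_{L^{r/2}\to L^r}\big\|_{L^p(\Omega)}
\les_pN^{-2\delta},
\]
uniformly in $t'<t$. Finally, by H\"older's inequality in $t'$,
\[
\|\RR_M-\RR_N\|^p_{Y_1\to L^p_1L^r_x}
\le\int_0^1\!\!\int_0^t\|(R_M-R_N)(t,t')\|^p_{L^{r/2}\to L^r}\,dt'\,dt.
\]
Taking expectations completes the proof of \eqref{goal}.
\end{proof}

\section{Proof of Proposition~\ref{PROP:det}}\label{SEC:det}

In this section, constants may depend on $\omega$. By \eqref{sto1} and
Lemma~\ref{LEM:Str}, we have $A(1)<\infty$, so $T>0$. Write $A=A(T)$. By
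left-continuity, $T^{1/4}A^2\le\frac18$.

\smallskip\noindent
$\bullet$ \textbf{Step 1: convergence in $X_T$.}
Since $q\ge8$, H\"older's inequality gives
\begin{equation}\label{prod}
\|fg\|_{Y_T}\le T^{\frac14}\|f\|_{X_T}\|g\|_{X_T}.
\end{equation}
On the closed ball of radius $2A$ in $X_T$, the right-hand side of \eqref{fixed}
thus has norm at most $A+4T^{1/4}A^3\le2A$ and Lipschitz constant at most
$4T^{1/4}A^2\le\frac12$. Hence \eqref{fixed} has a solution $v_N$ in this ball.
Uniqueness in all of $X_T$ follows by applying the same difference estimate on
successive short intervals. Subtracting the equations for $v_M$ and $v_N$ and
using \eqref{sto2}, we get
\begin{equation}\label{vdiff}
\|v_M-v_N\|_{X_T}\le2\|y_M-y_N\|_{X_T}+8A^2\|\RR_M-\RR_N\|_{Y_T\to X_T}
\les N^{-\delta}.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 2: uniform convergence in time.}
By \eqref{prod}, \eqref{vdiff}, and Lemma~\ref{LEM:Str}, the sequence
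$h-\I(v_N^2)$ converges in $C([0,T];H^s)$. It remains to consider
$w_N=v_N-h+\I(v_N^2)$. By \eqref{fixed} and \eqref{duhamel},
\[
w_N=y_N-\RR_N(v_N^2)=-\I(V_Nv_N+W_N).
\]
The first expression, Proposition~\ref{PROP:sto}, and \eqref{vdiff} give
\[
\|w_M-w_N\|_{L^p_TL^2_x}\les_pN^{-\delta}\qquad\text{for every }p<\infty.
\]
For the second expression, a crude bound is enough. We have $\sigma_N\les N$ and
$\|\Psi_N\|_{L^\infty}\les N^{5/2}\|\Psi\|_{C([0,1];H^{-1})}$, so
\[
\|\dt w_N\|_{L^\infty_TL^2_x}\le\|V_Nv_N+W_N\|_{L^1_TL^2_x}\les N^5.
\]
Let $N\le M\le2N$ and $t\in[0,T]$. Compare $(w_M-w_N)(t)$ with its average over a
subinterval of $[0,T]$ of length $TN^{-6}$ that contains $t$. With $p=12/\delta$,
this gives
\[
\|(w_M-w_N)(t)\|_{L^2}\les N^{6/p}N^{-\delta}+N^{-6}N^5\les N^{-\delta/2},
\]
uniformly in $t$. Summing over dyadic scales shows that $(w_N)$ is a Cauchy
sequence in $C([0,T];L^2)$. This proves Proposition~\ref{PROP:det}. \qed

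\end{document}
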